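\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Error Exponent of Consensus with Stochastic Broadcast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose $n$ processes try to agree on a bit in $r$ synchronous rounds. Each
broadcast reaches everybody with probability $p$ and nobody with probability
$q=1-p$, and its sender is not told which. How small can the probability of
disagreement be? Fraigniaud, Patt-Shamir and Rajsbaum answered this for two
processes, and for three processes and one round. For $n\ge3$, even the rate
at which the optimal error decays with $r$ was unknown. We determine this
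rate for all $n$ and $p$. It is
\[
\lambda=\min\{q^{n-1},\ q^n+(n-1)p^2q^{n-2}\},
\]
and it is attained with one-bit messages. For $r\ge2$ the optimal error is
$\lambda^{r-1}$ up to factors that depend on $p$ alone. A single round
behaves differently. There the optimal error is $\min\{q,(npq)^{-1/2}\}$ up
to an absolute constant, and it is asymptotic to $(2\pi npq)^{-1/2}$ for every
fixed $p$. We also determine the rate on every other connected network.
\end{abstract}

\section{Introduction}

Parties who talk over a lossy medium can never be certain that they agree.
This has been understood since the coordinated attack problem was
formulated~\cite{Gray}, and it remains so for many parties with synchronized
clocks~\cite{SW}. In practice one fixes a deadline and accepts some chance of
disagreement. The basic question is then how much reliability a given number
of rounds can buy.

When an adversary chooses the lost messages, it buys little. Varghese and
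Lynch~\cite{VL} showed that the error of a randomized protocol falls only
inversely with the number of rounds. When losses are random, the error falls
exponentially, and one would like to know the best exponent.

We study this question for \emph{stochastic broadcast}, a model of random
transmission failures considered by Pelc and Peleg~\cite{PP}. A broadcast
succeeds with probability $p$, in which case everyone else hears it. With
probability $q=1-p$ nobody does. The difficulty is that the sender does not
know what happened. So everyone sees almost all of a round, but each process
misses a different piece of it.

Fraigniaud, Patt-Shamir and Rajsbaum posed the problem of minimizing the
probability of disagreement in this model. For two processes they showed that
the optimal error after $r$ rounds is $\min\{q,p^2+q^2\}^r$~\cite{FPR25}. For
more processes~\cite{FPR26} they identified two one-round algorithms, and
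proved that the better of the two is optimal when $n=3$. For $n>3$ their
optimality results concern $p\le1/n$ and $p$ close to $1$. They also found
that repeating an optimal one-round algorithm is no longer optimal in
general, and gave a two-round algorithm with error $q^n$. Repeating it reduces
the error by a factor $q^{n/2}$ per round. This leaves two questions. What is
the best rate of decay when $n\ge3$? And how well can many processes do in
one round when $p$ is, say, $1/2$?

We answer both. The best rate is $q^{n-1}$ when $p\ge1/n$, which for large
$n$ nearly doubles the previous exponent. Below $p=1/n$ a different algorithm
takes over, and the rate is $q^n+(n-1)p^2q^{n-2}$. The reason is that a round
in which anything is heard can be used to leave at most one dissenter, and a
lone dissenter is much easier to remove than a general disagreement. The
first round does not share in this exponential gain. For fixed $p$ its error
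is of order $1/\sqrt n$, and we show that the majority algorithm
of~\cite{FPR26} is optimal including the leading constant.

Our multi-round lower bound labels a history by what would be decided in one
fixed continuation, as valency arguments do~\cite{FLP}. It then uses the
hypercube structure of a round, which was observed in~\cite{FPR26}. The
one-round bound is a vertex-isoperimetric estimate of the kind studied by
Harper~\cite{Harper}, Margulis~\cite{Margulis} and
Talagrand~\cite{Talagrand}. We need the sharp constant for a biased measure
and for sets that need not be monotone. We prove it by the semigroup method
of Ledoux~\cite{Ledoux}, with a formula for derivatives of the type used by
Ivanisvili, van Handel and Volberg~\cite{IVV}.

\smallskip\noindent
{\bf Organization:} The model and the theorems are stated in
Section~\ref{sec:prelims}. Section~\ref{sec:many} treats many rounds and
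Section~\ref{sec:one} treats one round. Section~\ref{sec:conclude} says what
remains open.

\section{Preliminaries, Model, and Results}
\label{sec:prelims}

\subsection{Stochastic broadcast}

Throughout, $n\ge2$, $0<p<1$ and $q=1-p$. The definitions
follow~\cite{FPR26}.

\paragraph{Patterns}
The \emph{pattern} of a round is the set $R\subseteq[n]$ of processes whose
broadcasts succeed. We also write it as a vector in $\{0,1\}^n$. Each process
belongs to $R$ with probability $p$, independently across processes and
rounds. Process $i$ receives the messages of the processes in
$R\setminus\{i\}$. The round is \emph{silent} if $R=\emptyset$.

\paragraph{Algorithms and Views}
Process $i$ has an input $x_i\in\{0,1\}$. Its \emph{view} consists of its
input and of all that it has received, with senders and round numbers. In an
$r$-round algorithm, the messages of a process are deterministic functions of
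its view, and so is the bit that it decides after round $r$. Messages may
have any length. The lower bounds rest on the following fact.
\begin{quote}
$(\star)$ Adding $i$ to the pattern of round $t$, or removing it, does not
change the view of $i$ at the end of round $t$.
\end{quote}

\paragraph{Validity and Error}
Algorithms must be \emph{valid}: if all inputs equal $b$, then every process
decides $b$ in every execution. The \emph{error} of an algorithm is the
maximum, over inputs $x\in\{0,1\}^n$, of the probability that two processes
decide differently. Let $\eps_r=\eps_r(n,p)$ be the least error of an
$r$-round algorithm.

\paragraph{Other Networks}
More generally, the processes may be the vertices of a connected graph $G$,
and a successful broadcast then reaches the neighbors of its
sender~\cite{PP}. We write $\eps_r(G)$ for the least error in this case.
Unless a graph is mentioned, the network is complete.

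\subsection{Known algorithms}

We recall three algorithms from~\cite{FPR26}. In {\sf pref1}, a process
decides $1$ if it knows of an input equal to $1$. In {\sf courteous}, it
decides the majority of the inputs it knows, and breaks a tie against its own
input. Both take one round, and their errors give
\begin{equation}
\label{eq:known}
\eps_1\le q,\qquad \eps_1\le\Pr[B=B'],
\end{equation}
where $B$ and $B'$ are independent binomial variables with parameters
$(\lfloor n/2\rfloor,p)$ and $(\lceil n/2\rceil,p)$. The third algorithm,
{\sf sweep}, gives $\eps_2\le q^n$. Running one algorithm on the decisions of
another shows that $\eps_{r+s}\le\eps_r\eps_s$.

\subsection{Our results}

Put
\[
\lambda_1=q^{n-1}=q^n+pq^{n-1},\qquad
\lambda_2=q^n+(n-1)p^2q^{n-2},\qquad
\lambda=\min\{\lambda_1,\lambda_2\}.
\]
Note that $\lambda=\lambda_1$ exactly when $p\ge1/n$.

\begin{theorem}[Many Rounds]
\label{thm:many}
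For all $n$, $p$ and $r\ge1$,
\[
\lambda^r\ \le\ \lambda^{r-1}\eps_1\ \le\ \eps_r\ \le\ \lambda^{r-1}/p^2 .
\]
In particular $\lim_{r\to\infty}\eps_r^{1/r}=\lambda$. If $r\ge2$, then also
$\eps_r\ge(p^2q/8)\,\lambda^{r-1}$. If $r\ge2$ and $p\ge1/2$, then
\[
\tfrac1{32}\,q^{1+(n-1)(r-1)}\ \le\ \eps_r\ \le\ 2\,q^{1+(n-1)(r-1)} .
\]
\end{theorem}

\begin{theorem}[One Round]
\label{thm:one}
For all $n$ and $p$,
\[
\tfrac1{50}\min\{q,(npq)^{-1/2}\}\ \le\ \eps_1\ \le\ \min\{q,(npq)^{-1/2}\}.
\]
If $npq^3\to\infty$, and in particular if $p$ is fixed and $n\to\infty$, then
\[
\eps_1=\frac{1+o(1)}{\sqrt{2\pi npq}},
\]
and {\sf courteous} attains this value.
\end{theorem}

\begin{theorem}[Other Networks]
\label{thm:graph}
Let $G$ be connected and not complete, with vertex connectivity $\kappa$.
Then $\lim_{r\to\infty}\eps_r(G)^{1/r}=q^\kappa$ for every $p$.
\end{theorem}

The complete graph has connectivity $n-1$. So the rate is $q^\kappa$ on every
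connected network, except that complete networks do strictly better when
$p<1/n$.

Theorem~\ref{thm:many} also gives some exact values. For $n=3$ the second
bound in~\eqref{eq:known} equals $\lambda_2$. Hence
$\eps_r=(q^3+2p^2q)^r$ for all $r$ when $n=3$ and $p\le1/3$. Also
$\eps_2=q^n$ whenever $p\ge1/n$ and $\eps_1=q$, so that {\sf sweep} is then
the best two-round algorithm. By~\cite{FPR26} this is the case when $n=3$ and
$p\ge2/3$.

The lower bounds of Theorem~\ref{thm:many} are Lemma~\ref{lem:lower}, and the
upper bounds are Lemmas~\ref{lem:yield} and~\ref{lem:reliable}.
Theorem~\ref{thm:graph} follows from Lemma~\ref{lem:graph}.
Theorem~\ref{thm:one} is derived from Lemmas~\ref{lem:balanced}
and~\ref{lem:separator} at the end of Section~\ref{sec:one}.

\section{Multi-Round Regime}
\label{sec:many}

We first show that a disagreement survives each round with probability at
least $\lambda$, and then give algorithms that match this. We begin with a
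hybrid argument that is used in both regimes. It says that an accurate
one-round algorithm has an input on which its outcome is nearly unbiased.

\begin{lemma}
\label{lem:balanced}
Consider a one-round algorithm with error $\eps$. For each input $x$ let
$F_x:\{0,1\}^n\to[-1,1]$ be a function of the pattern that equals $1$ when
everyone decides $1$ and equals $-1$ when everyone decides $0$. Then
$|\E F_x|\le4\eps/q$ for some $x$.
\end{lemma}

\begin{proof}
Let $x$ and $x'$ differ only at $i$. Write a pattern as $(y,b)$, where $b$ is
its $i$th coordinate. Let $B_b$ be the set of $y$ such that $(y,b)$ causes
disagreement on $x$ or on $x'$. Then $q\Pr[B_0]\le2\eps$ and
$p\Pr[B_1]\le2\eps$.

Under $(y,0)$, a process other than $i$ has the same view on both inputs. So
$F_x(y,0)=F_{x'}(y,0)$ for $y\notin B_0$. For $y\notin B_0\cup B_1$, fact
$(\star)$ gives $F_x(y,1)=F_x(y,0)$, and likewise for $x'$. Therefore
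\[
\Pr[F_x\ne F_{x'}]\le\Pr[B_0]+p\Pr[B_1]\le4\eps/q ,
\]
and $|\E F_x-\E F_{x'}|\le8\eps/q$. Now change the input from $0^n$ to $1^n$
one bit at a time. By validity $\E F_x$ goes from $-1$ to $1$. Some step
reaches or crosses zero, and one of its endpoints is the required input.
\end{proof}

For a function $f$ on $\{0,1\}^n$, let $D_if(v)$ be the value of $f$ with
$v_i$ set to $1$ minus its value with $v_i$ set to $0$. We use the
$p$-biased Fourier expansion~\cite[Chapter 8]{OD}, in which
\begin{equation}
\label{eq:fourier}
\begin{split}
pq\sum_i\E[D_if\,D_ig]&=\sum_A|A|\,\hat f(A)\hat g(A),\\
(pq)^2\sum_{i\ne j}\E[(D_iD_jg)^2]&=\sum_A|A|(|A|-1)\,\hat g(A)^2 .
\end{split}
\end{equation}
The first identity gives the Poincar\'e inequality
$\Var f\le pq\sum_i\E[(D_if)^2]$.

\subsection{Disagreement Persists}

\begin{lemma}
\label{lem:lower}
We have $\eps_r\ge\lambda^{r-1}\eps_1\ge\lambda^r$ for $r\ge1$, and
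$\eps_r\ge(p^2q/8)\lambda^{r-1}$ for $r\ge2$.
\end{lemma}

\paragraph{Proof Idea:}
Ask each process what it would decide if it never heard anything again, and
suppose that $i$ and $j$ answer differently. If only $i$ is heard in the next
round, then $i$ notices nothing, so agreement requires $j$ to give way. If
only $j$ is heard, then $i$ must give way. But if both behave like this, they
exchange their answers when both are heard. Every algorithm has to pay for
one of these three patterns.

\begin{proof}
Fix an $r$-round algorithm and an input. A \emph{history} is a sequence $h$
of $t\le r$ patterns. The \emph{opinion} $o_i(h)$ is the decision of $i$ when
$h$ is followed by $r-t$ silent rounds. It is a function of the view of $i$
after $h$. Call $h$ \emph{split} if the opinions are not all equal, and let
$k(h)$ be the size of the smaller of the two opinion classes. A history of
length $r$ is split exactly when the decisions disagree.

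\begin{claim}
\label{clm:step}
Let $h$ be a split history of length less than $r$, and let $R$ be the next
pattern. Then $(h,R)$ is split with probability at least
$\max\{\lambda,\ p^2\lambda\,k(h)\}$.
\end{claim}

\begin{proof}
Suppose $o_i(h)\ne o_j(h)$. We show that one of the patterns $\{i\}$, $\{j\}$
and $\{i,j\}$ gives a split history. By $(\star)$,
$o_i(h,\{i\})=o_i(h,\emptyset)=o_i(h)$. If $(h,\{i\})$ is not split, then
$o_j(h,\{i\})=o_i(h)$, and $(\star)$ gives $o_j(h,\{i,j\})=o_i(h)$. In the
same way, if $(h,\{j\})$ is not split, then $o_i(h,\{i,j\})=o_j(h)$. So if
neither is split, then $(h,\{i,j\})$ is.

The history $(h,\emptyset)$ is split, and the empty pattern has probability
$q^n$. If some singleton gives a split history, it adds $pq^{n-1}$. If none
does, then every pair with different opinions gives one. There are at least
$n-1$ such pairs, each of probability $p^2q^{n-2}$. This proves the bound
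$\lambda$.

For the other bound, take $k(h)$ disjoint pairs with different opinions. They
give $k(h)$ distinct patterns that lead to split histories. Each has
probability at least $\min\{pq^{n-1},p^2q^{n-2}\}\ge p^2q^{n-1}\ge
p^2\lambda$.
\end{proof}

\noindent{\bf The Rate:}
By validity, the opinions at the empty history are the inputs. So the empty
history is split on any non-constant input, and the claim with $r=1$ gives
$\eps_1\ge\lambda$. For general $r$, the opinions after the first round form
a valid one-round algorithm. On some input they are split with probability at
least $\eps_1$. Applying the claim $r-1$ times gives
$\eps_r\ge\lambda^{r-1}\eps_1$.

\medskip\noindent{\bf The Dependence on $n$:}
Let $r\ge2$, let $R$ be the first pattern, and let $\eps$ be the error of the
one-round algorithm just described. We show that $\E\,k(R)\ge q/8$ on some
input. This is clear if $\eps\ge q/8$, so assume otherwise.

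Let $M_x(R)\in\{-1,1\}$ encode the majority opinion, with ties broken in
favor of $1$. Lemma~\ref{lem:balanced} gives an input with
$|\E M_x|\le1/2$, and hence $\Var M_x\ge3/4$. Consider two patterns that
differ only at $i$ and on which $M_x$ differs. By $(\star)$, process $i$ has
the same opinion in both. So in one of them it differs from the majority.
It follows that
\[
\E\,k(R)\ \ge\ \min\{p,q\}\sum_i\Pr[D_iM_x\ne0]
\ \ge\ \frac{pq}4\sum_i\E[(D_iM_x)^2]\ \ge\ \frac3{16}\ \ge\ \frac q8 .
\]
Now use the second bound of Claim~\ref{clm:step} in round $2$, and the first
bound in the remaining $r-2$ rounds. The error is at least
$(q/8)\cdot p^2\lambda\cdot\lambda^{r-2}$.
\end{proof}

The argument gives the bound $\lambda^r$ on every non-constant input. By
fixing the coins, it therefore applies as well to randomized algorithms that
are always valid, even if the coins are shared.

\subsection{Matching Algorithms}

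\begin{lemma}
\label{lem:yield}
For every $r\ge1$ there is an $r$-round algorithm with one-bit messages and
error at most $\lambda^{r-1}/p^2$.
\end{lemma}

\paragraph{Proof Idea:}
A process takes the minimum of the bits that it hears and leaves its own bit
out. After any round that is not silent, at most one process then differs
from the rest. There are two ways of dealing with that process, and they
correspond to the two cases in Claim~\ref{clm:step}.

\begin{proof}
We describe two algorithms. In both, each process holds a bit, which is
initially its input. It broadcasts this bit in every round and decides it at
the end. A process that receives nothing in a round keeps its bit.

\medskip\noindent{\bf Algorithm {\sf yield}:}
Whenever a process receives something, it replaces its bit by the minimum of
the bits received in that round.

\medskip\noindent{\bf Algorithm {\sf yield-once}:}
The first time a process receives something, it acts as in {\sf yield}. After
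that it takes the minimum of the received bits and its own.

\medskip\noindent{\bf Analysis:}
In both algorithms, once all bits are equal they never change. In particular
both are valid. Consider a round with pattern $R\ne\emptyset$ in which
everyone follows the rule of {\sf yield}. Let $Z\subseteq R$ be the set of
successful senders that hold $0$.
\begin{enumerate}
\item If $Z=\emptyset$, everyone ends the round with $1$.
\item If $|Z|\ge2$, or if $|Z|=1$ and $R=Z$, everyone ends it with $0$.
\item If $Z=\{j\}$ and $|R|\ge2$, then $j$ ends it with $1$ and everyone else
with $0$. In this case every process has received something.
\end{enumerate}
So, in both algorithms, the first round that is not silent leaves either
agreement or a single process $i$ holding $1$.

In {\sf yield-once}, the others then hold $0$ forever, and $i$ keeps its $1$
only while it receives nothing. The disagreement survives each further round
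with probability $\lambda_1$. In {\sf yield}, the list shows that it survives
exactly when $R=\emptyset$ or $R=\{i,j\}$ for some $j\ne i$. This has
probability $\lambda_2$, and again leaves a single process holding $1$.

Use the algorithm whose survival probability is $\lambda$. Let $t$ be the
first round that is not silent, with $t=r$ if there is none. Summing over $t$
bounds the error by
\[
\sum_{t=1}^rq^{n(t-1)}\lambda^{r-t}\le\frac{\lambda^{r-1}}{1-q^n/\lambda}.
\]
Finally, $1-q^n/\lambda_1=p$ and $1-q^n/\lambda_2\ge p^2/(p^2+q^2)\ge p^2$.
\end{proof}

When broadcasts usually succeed, longer messages save a further factor of
order $q$.

\begin{lemma}
\label{lem:reliable}
If $p\ge1/2$, then $\eps_r\le2q\,\lambda_1^{r-1}$.
\end{lemma}

\begin{proof}
Every process broadcasts its whole view in every round. Let $t$ be the first
round that is not silent, and let $w$ be the least input of a successful
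sender of round $t$. Suppose $i$ receives a message from $j$ in round $u$.
Their two views together determine the patterns of all rounds before $u$, and
the inputs of the successful senders in those rounds. So $i$ can tell whether
$u>t$, and if so it can compute $w$. A process that has received something
after round $t$ decides $w$. Any other process decides the least input it
knows, including its own. This algorithm is valid.

Let $z\ge1$ inputs be $0$. If $w=0$, then every process either has input $0$
or hears of one in round $t$, and everyone decides $0$. So disagreement
requires that all $z$ holders of $0$ fail in round $t$, and that one of them
receives nothing afterwards. This also covers the execution in which all
rounds are silent, if we set $t=r$ there. The error is thus at most
\[
\sum_{t=1}^rq^{n(t-1)}\cdot q^z\cdot z\,\lambda_1^{r-t}
\le\frac{zq^z}{p}\,\lambda_1^{r-1}\le2q\,\lambda_1^{r-1},
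\]
because $zq^{z-1}\le1$ for $q\le1/2$.
\end{proof}

\subsection{Other Networks}

\begin{lemma}
\label{lem:graph}
Let $G$ be connected and not complete, with $n$ vertices and vertex
connectivity $\kappa$. Then
\[
q^{\kappa r}\ \le\ \eps_r(G)\ \le\ \sum_{j=0}^{n-\kappa}\binom rj
q^{\kappa(r-j)} .
\]
\end{lemma}

\begin{proof}
{\bf Lower Bound:}
Take $\kappa$ vertices whose removal disconnects $G$, and let $A$ be one of
the resulting components. Give input $0$ to $A$ and input $1$ to everyone
else. With probability $q^{\kappa r}$, every broadcast of the $\kappa$ chosen
vertices fails. The views in $A$ are then the same as on input $0^n$, and the
views in the other components are the same as on input $1^n$. By validity
the decisions disagree.

\medskip\noindent{\bf Algorithm:}
A \emph{token} is a triple $(t,i,x_i)$, and tokens are ordered
lexicographically. In round $t$, process $i$ broadcasts the least token that
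it has received. If it has received none, it broadcasts $(t,i,x_i)$ without
storing it. It decides the value in the least token that it has received, or
its own input if there is none. This is valid.

\medskip\noindent{\bf Analysis:}
The least token ever delivered is delivered in the first round that is not
silent. Let $K$ be the set of processes that have received it so far. The set
$K$ is empty before that round. After it $|K|\ge\kappa$, since all degrees
are at least $\kappa$.

Suppose $\kappa\le|K|<n$. Then at least $\kappa$ members of $K$ have a
neighbor outside $K$, because these members either make up all of $K$ or
separate the rest of $K$ from the outside. So, as long as $|K|<n$, the set
$K$ fails to grow in a round with conditional probability at most
$q^\kappa$. This holds also while $K$ is empty. Disagreement requires
$|K|<n$ at the end, and then $K$ has grown in at most $n-\kappa$ rounds. A
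union bound over the set of these rounds finishes the proof.
\end{proof}

\section{One-Round Regime}
\label{sec:one}

By $(\star)$, a pattern on which everyone decides $0$ cannot be adjacent in
the cube to a pattern on which everyone decides $1$. The patterns that cause
disagreement therefore separate the two outcomes. The next lemma shows that a
balanced separator cannot be much lighter than the middle layer of the cube.

\begin{lemma}
\label{lem:separator}
Suppose $f:\{0,1\}^n\to\{-1,0,1\}$ does not take the values $-1$ and $1$ at
adjacent points. Let $\sigma=\Pr[f=0]$ under the $p$-biased measure. Then
\begin{equation}
\label{eq:crude}
\Var f\le\pi\sigma\sqrt{2npq}+\pi\sqrt{\sigma/2}.
\end{equation}
There is also an absolute constant $C$ such that, for $0<\theta\le1/2$,
\begin{equation}
\label{eq:sharp}
\Var f\le\sigma\sqrt{2\pi npq}
+C\Big(\sigma\sqrt{\theta npq}+\sqrt{\sigma/\theta}\Big).
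\end{equation}
\end{lemma}

\paragraph{Proof Idea:}
We express the variance through the derivatives of smoothed versions of $f$,
evaluated on the separator. A weighted sum of these derivatives is at most
the mean absolute value of a sum of independent variables. The weights that
arise naturally give~\eqref{eq:crude}. They do not give the right constant
when $p\ne1/2$, so we replace them by better weights with the same mean. The
replacement costs little because the separator is small.

\begin{proof}
Let $S=\{v:f(v)=0\}$. For $0<\rho<1$ and $v\in\{0,1\}^n$, let $Y$ have
independent coordinates in $\{0,1\}$ with means $m_i=\rho v_i+(1-\rho)p$.
Write $\E_v$ for the expectation over $Y$, and put $g(v)=\E_vf(Y)$. Then
$\hat g(A)=\rho^{|A|}\hat f(A)$, so~\eqref{eq:fourier} gives
\[
\Var f=\int_0^1J(\rho)\,d\rho,\qquad
J(\rho)=\frac{pq}{\rho}\sum_i\E[D_if\,D_ig].
\]
Let $w_i=|D_ig|$, which does not depend on $v_i$. We have $|D_if|\le1$, and
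$D_if$ vanishes unless one end of the edge in direction $i$ lies in $S$.
Charging the edge to that end gives
\begin{equation}
\label{eq:J}
J(\rho)\le\frac1\rho\,\E\Big[\one_S\sum_ic(v_i)\,w_i\Big],
\qquad c(1)=q,\quad c(0)=p .
\end{equation}

\medskip\noindent{\bf Two Estimates:}
Given $v$, the variance of $Y_i$ is $\tau(v_i)$, where
\[
\tau(1)=(1-\rho)\,q\,(p+\rho q),\qquad \tau(0)=(1-\rho)\,p\,(q+\rho p).
\]
Note that $\E\,c(v_i)=2pq$ and $\E\,\tau(v_i)=pq(1-\rho^2)$. Since $g(v)$ is
multilinear in $m_1,\ldots,m_n$,
\[
D_ig(v)=\rho\,\E_v[f(Y)(Y_i-m_i)]\,/\,\tau(v_i).
\]
Let $s_i\in\{-1,1\}$ be the sign of $D_ig(v)$. As $|f|\le1$, any numbers
$\gamma_i\ge0$ satisfy
\begin{equation}
\label{eq:point}
\sum_i\gamma_iw_i(v)\le\rho\,
\E_v\Big|\sum_i\frac{s_i\gamma_i}{\tau(v_i)}\,(Y_i-m_i)\Big| .
\end{equation}

Next, let $u:\{0,1\}\to[0,1]$ have mean $\bar u>0$, and put
$U=\sum_iu(v_i)$. Then $\Var U\le npq$ and
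$\sqrt U\le\sqrt{n\bar u}+|U-n\bar u|/\sqrt{n\bar u}$. By the Cauchy--Schwarz
inequality,
\begin{equation}
\label{eq:root}
\E\big[\one_S\sqrt U\big]\le\sigma\sqrt{n\bar u}+\sqrt{\sigma pq/\bar u}.
\end{equation}

\medskip\noindent{\bf The First Bound:}
Take $\gamma_i=c(v_i)$ in~\eqref{eq:point}, and bound the mean absolute value
by the standard deviation. Both $p+\rho q$ and $q+\rho p$ are at least
$\rho$, so $c^2/\tau\le c/(\rho(1-\rho))$. Now~\eqref{eq:J}
and~\eqref{eq:root}, with $u=c$, give
\begin{equation}
\label{eq:Jcrude}
J(\rho)\le\frac{\sigma\sqrt{2npq}+\sqrt{\sigma/2}}{\sqrt{\rho(1-\rho)}} .
\end{equation}
Integrating over $(0,1)$ proves~\eqref{eq:crude}.

\medskip\noindent{\bf Changing the Weights:}
Let $\tilde c=2\tau/(1-\rho^2)$. It takes values in $[0,2]$ and has the same
mean as $c$. Hence $c(b)-\tilde c(b)=\beta(b-p)$ for $b\in\{0,1\}$, where
$|\beta|\le3$. Put $\Delta=\sum_i(v_i-p)w_i$.

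\begin{claim}
\label{clm:delta}
$\E[\Delta^2]\le\rho^2/(1-\rho)^2$.
\end{claim}

\begin{proof}
Recall that $w_i$ does not depend on $v_i$. Averaging the $(i,j)$ term of
$\Delta^2$ over $v_i$ and $v_j$ first, we get
\[
\E[\Delta^2]=pq\sum_i\E[w_i^2]+(pq)^2\sum_{i\ne j}\E[D_jw_i\,D_iw_j].
\]
Also $|D_jw_i|\le|D_jD_ig|$. By~\eqref{eq:fourier}, the right side is
therefore at most $\sum_A|A|^2\rho^{2|A|}\hat f(A)^2$. The claim follows,
since $k\rho^k\le\rho+\cdots+\rho^k\le\rho/(1-\rho)$ and $\E[f^2]\le1$.
\end{proof}

By the claim and the Cauchy--Schwarz inequality, replacing $c$ by $\tilde c$
changes the right side of~\eqref{eq:J} by at most $3\sqrt\sigma/(1-\rho)$.

\medskip\noindent{\bf The Second Bound:}
Let $Z_i$ be independent centered variables of total variance $V>0$. The
central limit theorem in Wasserstein distance~\cite[Chapter 4]{CGS} says that
$\sum_iZ_i$ is within $C_0\sum_i\E|Z_i|^3/V$ of a centered normal variable of
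variance $V$, where $C_0$ is an absolute constant. If $|Z_i|\le1$, it follows
that $\E|\sum_iZ_i|\le\sqrt{2V/\pi}+C_0$. Thus~\eqref{eq:point}, with
$\gamma_i=\tilde c(v_i)$, gives
\[
\sum_i\tilde c(v_i)w_i(v)\le\frac{2\rho}{1-\rho^2}
\bigg(\sqrt{\frac2\pi\sum_i\tau(v_i)}+C_0\bigg).
\]
Apply~\eqref{eq:root} with $u=\tau$, add the cost of changing the weights,
and use $\sigma\le\sqrt\sigma$. For an absolute constant $C_1$ we obtain
\[
J(\rho)\le2\sqrt{\frac2\pi}\cdot\frac{\sigma\sqrt{npq}}{\sqrt{1-\rho^2}}
+\frac{C_1\sqrt\sigma}{(1-\rho)^{3/2}} .
\]
The integral of this over $(0,1-\theta)$ is at most
$\sigma\sqrt{2\pi npq}+2C_1\sqrt{\sigma/\theta}$. By~\eqref{eq:Jcrude}, the
integral of $J$ over $(1-\theta,1)$ is at most
$4\sigma\sqrt{\theta npq}+2\sqrt{\theta\sigma}$. Adding the two
proves~\eqref{eq:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
{\bf Upper Bound:}
We have $|q+pe^{\mathrm it}|^2=1-4pq\sin^2(t/2)$. Fourier inversion therefore
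bounds the error of {\sf courteous} by
\[
\Pr[B=B']\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-2npq\sin^2(t/2)}\,dt .
\]
Since $|\sin(t/2)|\ge|t|/\pi$ on this interval, the right side is at most
$\sqrt{\pi/(8npq)}\le(npq)^{-1/2}$. After rescaling $t$ by $\sqrt{npq}$,
dominated convergence shows that it is $(1+o(1))/\sqrt{2\pi npq}$ as
$npq\to\infty$. Together with~\eqref{eq:known}, this gives both upper bounds.

\medskip\noindent{\bf Lower Bound:}
Take an algorithm with error $\eps=\eps_1$. On input $x$, let $f_x$ be $1$ if
everyone decides $1$, be $-1$ if everyone decides $0$, and be $0$ otherwise.
By $(\star)$, Lemma~\ref{lem:separator} applies to $f_x$, with
$\sigma\le\eps$. On the input given by Lemma~\ref{lem:balanced},
\[
\Var f_x\ge1-\eps-(4\eps/q)^2 .
\]
If $\eps\le q/50$, this is at least $0.97$, while
$\pi\sqrt{\sigma/2}\le0.32$. Then~\eqref{eq:crude} gives
$\eps\ge1/(7\sqrt{npq})$. This proves the first statement.

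Suppose now that $npq^3\to\infty$. Since $\eps\le(npq)^{-1/2}$, we have
$\eps/q\to0$, and so $\Var f_x\to1$. Taking $\theta=(npq)^{-1/4}$
in~\eqref{eq:sharp} gives
\[
1-o(1)\le\eps\sqrt{2\pi npq}+2C(npq)^{-1/8},
\]
which proves the second statement.
\end{proof}

\section{Conclusions}
\label{sec:conclude}

The rate at which consensus becomes reliable under stochastic broadcast is
now known for every connected network and every $p$. On a complete network it
is decided by rounds in which at most two processes are heard, and neither
long messages nor shared coins improve it. Three questions lie beyond our
results.

\begin{description}
\item[Exact Values] We have not found $\eps_r(n,p)$ exactly for all
parameters. The ratio $\eps_r/\lambda^r$ stays between two positive constants
as $r$ grows, and its limiting behavior would be the next thing to determine.

\item[Rare Successes] For $r=1$, and for $p\ge1/2$, our upper and lower bounds
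differ by an absolute constant. For $r\ge2$ and small $p$ they may differ by
a power of $1/p$.

\item[Independent Links] If each link fails independently, different
receivers no longer see the same successes. The reduction to a single
dissenter then breaks down, and our algorithms do not carry over.
\end{description}

\end{document}
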